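# Dependent type inclusion and βη-essences in the Δ-framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Decidability and Type Inclusion theorems for the Δ-framework of Honsell, Liquori, Stolze and Scagnetto. After four coercion formers are added, type checking is still decidable for every signature. Relevant implication between *dependent* families then coincides with subtyping in the *whole* theory Ξ of intersection and union types, under arbitrary closed subtyping axioms. This theory is EXPTIME-complete, whereas the non-distributive theory of the original theorem is undecidable. We also compare proofs and types by full βη-equality of essences, and prove decidability for a class of safe signatures. Finally, we show that no decidable subtype theory accounts for nested relevant implications, and that no algorithm recognises the normalizing sets of axioms.

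## 1 Introduction

This paper determines how far relevant implication can serve as subtyping in a dependent type theory, and how coarse the equality of proofs can be made without losing decidability. The setting is the Δ-framework $\mathrm{LF}_\Delta$ [11], which adds three proof-functional connectives to the Edinburgh Logical Framework [10]. Every object has an *essence*, the pure λ-term left when types are erased. A proof of $\sigma\cap\tau$ is a pair of proofs with the same essence. A proof by cases on $\sigma\cup\tau$ has two branches with the same essence. A proof of $\sigma\to^r\tau$ is a function whose essence is the identity.

The two main results of [11] carry restrictions. Decidability is obtained with essences compared up to η only. Conversion by essences is rejected there, because relevant hypotheses can make Ω typable. Type Inclusion is stated for types without dependencies or relevant families, and for a fragment Ξ′ of the subtype theory Ξ of [2].

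**Figure 1.** *Types are built from atoms and ω by →, ∩ and ∪. The theory Ξ is the least preorder in which ∩ and ∪ are meet and join and the rules below hold, numbered as in [11]. The fragment Ξ′ omits ω, (5), (10) and (13).*

$$
\begin{array}{ll}
(5)\ \ A\le\omega & (10)\ \ A\cap(B\cup C)\le(A\cap B)\cup(A\cap C)\\
(13)\ \ \omega\le\omega\to\omega & (11)\ \ (A\to B)\cap(A\to C)\le A\to(B\cap C)\\
(14)\ \ \dfrac{A'\le A\qquad B\le B'}{A\to B\le A'\to B'} & (12)\ \ (A\to C)\cap(B\to C)\le(A\cup B)\to C
\end{array}
$$

We study two frameworks with a common syntax.

- In $\mathrm{LF}^\eta_\Delta$ all judgements are decidable. Type Inclusion holds for dependent families, all of Ξ and arbitrary closed axioms (Theorem 5). It yields a decision procedure for inhabitation of relevant implications (Corollary 6), which is impossible for Ξ′ (Theorem 7).
- In $\mathrm{LF}^{\beta\eta}_\Delta$ both side conditions and conversion use βη-equality of essences. Subject reduction is unrestricted, safe judgements are decidable (Theorem 3), and Type Inclusion holds for guarded axioms.

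One would like to drop the remaining restriction on relevant families, and to replace safety by an exact effective criterion. Theorems 8 and 4 show that neither can be done.

Lovas and Pfenning [15] obtained the closest result on dependent inclusion. They derive subtyping from η-expansion in LF with refinements, and prove that it agrees with the usual rules. Their sorts have intersections but no unions, must refine a common LF type, and admit only atomic axioms.

Liquori and Stolze [14] proved decidability with βη-essences for a calculus with intersections, but without unions, dependencies or relevant hypotheses. They also observed that ω destroys it. Their prover Bull [21] annotates case analyses with a return type, as we do, and implements subtyping for Ξ without axioms. Conversion on erased terms is used by Barras and Bernardo [4]. The step bound on our casts follows Sjöberg and Weirich [20].

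Our sequent rule for arrows is the decomposition used in semantic subtyping and related to the logic $B^+$ in [7, 9]. The non-dependent exponential upper bound is known in substance [19]. Theorem 7 is a variant of Chvalovský's theorem on the non-associative Lambek calculus [6], and borrows his use of joins to test a context.

Mendler [16] gave an effective normalization criterion for recursive type equations. Dezani-Ciancaglini, Dundua, Giannini and Honsell [8] extend it to intersection types and head normalization, leaving a complete characterisation open. Theorem 4 rules out an effective one for the neighbouring problem of normalization without ω.

**Synopsis.** Section 2 defines the frameworks and states the results. Section 3 gives examples, and Section 4 lists what remains open. Proofs are in the Appendix.

## 2 The frameworks: LF with η- and βη-essences

The syntax is as follows, with $i\in\{1,2\}$. As usual, $\sigma\to\tau$ abbreviates a vacuous Π.

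$$
\begin{array}{rcl}
K&::=&\mathsf{Type}\mid\Pi x{:}\sigma.K\\
\sigma,\tau&::=&a\mid\sigma\,\Delta\mid\Pi x{:}\sigma.\tau\mid\sigma\to^r\tau\mid\sigma\cap\tau\mid\sigma\cup\tau\mid\omega\\
\Delta&::=&c\mid x\mid\lambda x{:}\sigma.\Delta\mid\Delta\,\Delta\mid\lambda^r_\tau x{:}\sigma.\Delta\mid\Delta\cdot\Delta\mid\langle\Delta,\Delta\rangle\mid pr_i\,\Delta\mid[\Delta,\Delta]^\sigma\mid in_i^\sigma\Delta\\
&\mid&\mathsf{split}(\Delta,\Delta)\mid\mathsf{top}_\sigma\mid\mathsf{fun}\mid\mathsf{cast}^n_{\sigma,\tau}
\end{array}
$$

The objects on the last line have essence $\lambda x.x$. Variables and constants are their own essences, and

$$
\begin{array}{c}
\lfloor\lambda x{:}\sigma.\Delta\rfloor=\lfloor\lambda^r_\tau x{:}\sigma.\Delta\rfloor=\lambda x.\lfloor\Delta\rfloor,\qquad
\lfloor\Delta_1\Delta_2\rfloor=\lfloor\Delta_1\rfloor\lfloor\Delta_2\rfloor,\qquad
\lfloor\Delta_1\cdot\Delta_2\rfloor=\lfloor\Delta_2\rfloor,\\[1mm]
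\lfloor\langle\Delta_1,\Delta_2\rangle\rfloor=\lfloor[\Delta_1,\Delta_2]^\pi\rfloor=\lfloor\Delta_1\rfloor,\qquad
\lfloor pr_i\Delta\rfloor=\lfloor in_i^\sigma\Delta\rfloor=\lfloor\Delta\rfloor .
\end{array}
$$

The *indices* of $a\,\vec\Delta$ are the objects $\vec\Delta$. The essence of a family or kind replaces each index by its essence. We write $\sigma\approx\tau$ if $\lfloor\sigma\rfloor$ and $\lfloor\tau\rfloor$ differ only by βη-conversion of indices.

Reduction is the closure under all contexts of the following rules, and $=_\Delta$ is the conversion it generates.

$$
\begin{array}{ll}
(\lambda x{:}\sigma.\Delta_1)\Delta_2\longrightarrow\Delta_1[\Delta_2/x] & pr_i\langle\Delta_1,\Delta_2\rangle\longrightarrow\Delta_i\\
(\lambda^r_\tau x{:}\sigma.\Delta_1)\cdot\Delta_2\longrightarrow\Delta_1[\Delta_2/x]\qquad & [\Delta_1,\Delta_2]^\pi(in_i^\sigma\Delta)\longrightarrow\Delta_i\,\Delta
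\end{array}
$$

Fix $R\in\{\eta,\beta\eta\}$. The framework $\mathrm{LF}^R_\Delta$ has the rules of LF. Its conversion rules use $=_\Delta$ if $R=\eta$, and $\approx$ if $R=\beta\eta$. The family ω is a type, and types are closed under $\to^r$, ∩ and ∪. The remaining rules are in Figure 2.

**Figure 2.** *Typing rules. We omit $\Gamma\vdash_\Sigma$ when the context is unchanged. All annotations must be well-formed types in Γ.*

$$
\frac{\Gamma,x{:}\sigma\vdash\Delta:\tau\quad\lfloor\Delta\rfloor=_Rx}{\lambda^r_\tau x{:}\sigma.\Delta:\sigma\to^r\tau}\qquad
\frac{\Delta_1:\sigma\to^r\tau\quad\Delta_2:\sigma}{\Delta_1\cdot\Delta_2:\tau}\qquad
\frac{\Delta_1:\sigma\quad\Delta_2:\tau\quad\lfloor\Delta_1\rfloor=_R\lfloor\Delta_2\rfloor}{\langle\Delta_1,\Delta_2\rangle:\sigma\cap\tau}
$$

$$
\frac{\Delta:\sigma_1\cap\sigma_2}{pr_i\Delta:\sigma_i}\qquad
\frac{\Delta:\sigma_i}{in_i^{\sigma_{3-i}}\Delta:\sigma_1\cup\sigma_2}\qquad
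\frac{\Delta_i:\Pi y{:}\sigma_i.\rho[in_i\,y/x]\ \ (i=1,2)\quad\lfloor\Delta_1\rfloor=_R\lfloor\Delta_2\rfloor}{[\Delta_1,\Delta_2]^{\pi}:\pi\qquad(\pi\equiv\Pi x{:}\sigma_1\cup\sigma_2.\rho)}
$$

$$
\frac{\Delta_i:\chi\cap\sigma_i\to^r\rho\ \ (i=1,2)}{\mathsf{split}(\Delta_1,\Delta_2):\chi\cap(\sigma_1\cup\sigma_2)\to^r\rho}\qquad
\mathsf{top}_\sigma:\sigma\to^r\omega\qquad
\mathsf{fun}:\omega\to^r(\omega\to\omega)\qquad
\mathsf{cast}^n_{\sigma,\tau}:\sigma\to^r\tau
$$

The cast has a side condition. For $R=\beta\eta$ it is $\sigma\approx\tau$. For $R=\eta$, the essences $\lfloor\sigma\rfloor$ and $\lfloor\tau\rfloor$ must reach a common reduct in at most $n$ βη-steps each. An expression is *$R$-coherent* if the side conditions of all its relevant abstractions, pairs, co-pairs and casts hold.

### 2.1 Relating $\mathrm{LF}^\eta_\Delta$ to $\mathrm{LF}_\Delta$

There are three differences from [11].

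First, co-pairs and relevant abstractions record their types, so that types can be inferred.

Second, reduction inside pairs is not synchronised. Read literally, the synchronous rule of [11] is not confluent. With $d=pr_1\langle x,x\rangle$, the pair $\langle f\,d\,d,\ f\,d\,x\rangle$ has the two normal forms $\langle f\,x\,d,\ f\,x\,x\rangle$ and $\langle f\,d\,x,\ f\,x\,x\rangle$.

Third, we add ω and four coercion formers. The rule for $\mathsf{split}$ adapts one suggested in a footnote of [11] to obtain (10). Some addition is needed even for Ξ′, since the coercion proposed there for $\sigma\cup\sigma\le\sigma$ has an essence that is only β-equal to a variable.

**Proposition 1.** *In $\mathrm{LF}_\Delta$ as printed in [11], with signature $a:\mathsf{Type}$, the type $a\cup a\to^ra$ is not inhabited.*

### 2.2 Metatheory

**Theorem 2 (Basic properties).** *In both frameworks:*

1. *Types and kinds are unique up to conversion.*
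2. *Reduction is confluent, and strongly normalizing on well-formed expressions.*
3. *In $\mathrm{LF}^{\beta\eta}_\Delta$, every reduct of a well-formed expression keeps its type or kind. In $\mathrm{LF}^\eta_\Delta$, every η-coherent reduct does.*
4. *Every judgement derivable in $\mathrm{LF}^\eta_\Delta$ is derivable in $\mathrm{LF}^{\beta\eta}_\Delta$.*

Let Λ be the set of pure terms over infinitely many constants, including those of Σ. An *$R$-interpretation* consists of a set $U\subseteq\Lambda$ containing $\lambda x.x$, and of sets $[\![a\vec M]\!]\subseteq\Lambda$ depending only on $a$ and the βη-classes of $\vec M$. All these sets must be closed under $=_R$. We extend it to essences of types by reading ω as Λ, reading ∩ and ∪ set-theoretically, and putting

$$
[\![\Pi x{:}A.B]\!]=\{M\mid\forall N\in[\![A]\!].\ MN\in[\![B[N/x]]\!]\},\qquad
[\![A\to^rB]\!]=\begin{cases}U&\text{if }[\![A]\!]\subseteq[\![B]\!],\\\emptyset&\text{otherwise.}\end{cases}
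$$

We write $[\![\sigma]\!]$ for $[\![\lfloor\sigma\rfloor]\!]$.

A term is *neutral* if it is βη-equal to $h\vec P$ with $h$ a variable or constant. Let WN be the set of terms with a normal form. Let $\mathcal N$ be the set of neutral terms in WN whose head is a variable or a constant of Σ.

The *declared types* of a judgement are the types of its object constants and of its variables, free or bound. A judgement or signature is *ω-free* if it mentions none of ω, $\mathsf{top}$ and $\mathsf{fun}$. It is **safe** if it is ω-free and has a βη-interpretation such that:

- $U=\mathrm{WN}$;
- each $[\![a\vec M]\!]$ is independent of $\vec M$ and lies between $\mathcal N$ and WN;
- the interpretation of every declared type contains $\mathcal N$.

There is an effective sufficient condition. Call a family *plain* if $\to^r$ does not occur in its essence; plain families may be dependent. An *inclusion* is a type of one of two forms:

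- $\sigma\to^r\tau$, with σ and τ plain;
- $\Pi\vec x{:}\vec\rho.\ a\vec x\to^rb\vec x$, where $a$ and $b$ both have kind $\Pi\vec x{:}\vec\rho.\mathsf{Type}$.

A *polarity* labels each family constant *low* or *high*, and $a\vec\Delta$ inherits the label of $a$. An intersection is low if one component is, and high if both are. A union is low if both components are, and high if one is. Other families have no label. An inclusion is *guarded* if the source of its $\to^r$ is low or the target is high. A signature is guarded if one polarity guards all its inclusions.

**Theorem 3 (Decidability).**

1. *All judgements of $\mathrm{LF}^\eta_\Delta$ are decidable.*
2. *One algorithm halts on every safe judgement and decides it in $\mathrm{LF}^{\beta\eta}_\Delta$.*
3. *An ω-free judgement is safe if, for some polarity, each declared type is plain or a guarded inclusion.*

Over a safe signature, all ω-free judgements whose variables have plain types are safe. No effective condition captures exactly the signatures for which such judgements are decidable.

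**Theorem 4 (No optimal criterion).** *No decidable set of signatures contains every safe signature and excludes every signature over which $\mathrm{LF}^{\beta\eta}_\Delta$-typability of ω-free objects with plain binders is undecidable. This holds already for signatures with three non-dependent inclusions built from → and ∩.*

*Moreover, it is undecidable whether all terms typable in an ω-free intersection type theory with three subtyping axioms are normalizing.*

**Relevant implication as dependent subtyping.** Once Π-bound variables are written as de Bruijn indices, dependent subtyping needs no new rules. Reserve variables $v_0,v_1,\dots$, and take as atoms the pairs $\langle a;\vec M\rangle$, where $\vec M$ is a tuple of βη-classes. For a plain type and a list of variables $\vec x=x_0,\dots,x_{k-1}$, put

$$
(a\vec\Delta)^\circ_{\vec x}=\langle a;\ \lfloor\vec\Delta\rfloor[v_0/x_0,\dots,v_{k-1}/x_{k-1}]\rangle,\qquad
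(\Pi y{:}\sigma.\tau)^\circ_{\vec x}=\sigma^\circ_{\vec x}\to\tau^\circ_{y,\vec x}.
$$

The translation commutes with ω, ∩ and ∪. We write $\sigma^\circ$ when the list is empty.

An *inclusion signature* is one in which the type of every object constant is plain or an inclusion. The theory $\Xi_\Sigma$ is Ξ over the atoms above, with two kinds of axiom:

- $\sigma^\circ\le\tau^\circ$ for each $c:\sigma\to^r\tau$ in Σ (the *closed axioms*);
- $\langle a;\vec M\rangle\le\langle b;\vec M\rangle$, for all $\vec M$, for each $c:\Pi\vec x{:}\vec\rho.\,a\vec x\to^rb\vec x$ in Σ (the *family axioms*).

**Theorem 5 (Type Inclusion).** *Let Σ be a valid inclusion signature, Γ a valid context of plain types, and σ, τ plain types in Γ. In $\mathrm{LF}^\eta_\Delta$,*

$$
\Gamma\vdash_\Sigma\Delta:\sigma\to^r\tau\ \text{ for some }\Delta\qquad\Longleftrightarrow\qquad\sigma^\circ\le\tau^\circ\ \text{ in }\Xi_\Sigma .
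$$

*The same holds in $\mathrm{LF}^{\beta\eta}_\Delta$ if Σ is guarded.*

**Corollary 6 (Complexity).** *Under these hypotheses, inhabitation of $\sigma\to^r\tau$ is decidable in exponential time, given the equalities between the indices that occur. It is decidable outright for safe data. For non-dependent families and axioms in $\mathrm{LF}^\eta_\Delta$, it is EXPTIME-complete.*

The corollary depends on distributivity and on plainness.

**Theorem 7 (Without distributivity).** *There is a finite set of axioms Θ such that derivability in $\Xi'+\Theta$ is undecidable.*

**Theorem 8 (With relevant families).** *In both frameworks, inhabitation of $\sigma\to^r\tau$ is undecidable if σ may contain a relevant family. This holds for non-dependent types and signatures without object constants.*

## 3 Examples

We omit annotations that are clear from the context.

**Commutativity of union.** In $\mathrm{LF}^{\beta\eta}_\Delta$, the object $\lambda^rx.[\lambda y.in_2y,\ \lambda y.in_1y]\,x$ has type $\sigma\cup\tau\to^r\tau\cup\sigma$, since $(\lambda y.y)x=_\beta x$. No new former is needed.

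**A dependent inclusion.** Declare types α, β, χ and families $P:\chi\cup\alpha\to\mathsf{Type}$ and $Q:\chi\cup\beta\to\mathsf{Type}$. With the evident coercions on $x$ left implicit, Theorem 5 inhabits

$$
(\Pi x{:}\alpha.Px)\cap(\Pi x{:}\beta.Qx)\ \to^r\ \Pi x{:}\chi\cap(\alpha\cup\beta).\,Px\cup Qx .
$$

Indeed, for $p=\langle P;v_0\rangle$ and $q=\langle Q;v_0\rangle$,

$$
(\alpha\to p)\cap(\beta\to q)\ \le\ (\alpha\cup\beta)\to(p\cup q)\ \le\ (\chi\cap(\alpha\cup\beta))\to(p\cup q).
$$

The middle type is the translation of no well-formed family, because $\alpha\cup\beta\to^r\chi\cup\alpha$ is not inhabited. So Theorem 5 cannot be proved by translating derivations rule by rule, as is done in [11].

**Refinement types.** Atomic declarations in the style of Pfenning [17], such as $\mathit{atom}\to^r\mathit{goal}$, are guarded when every constant is low. Theorems 3 and 5 therefore apply to them with full βη-equality.

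**Positive recursive types.** Let ρ be plain and ω-free, with $a$ occurring only positively. The inclusions $a\to^r\rho$ and $\rho\to^ra$ need not be guarded, but they are safe. Interpret $a$ by a fixed point in the complete lattice of βη-closed sets between $\mathcal N$ and WN.

**Why guardedness is assumed.** Let $c:(p\to p)\to^r(s\to t)$. This signature is safe: interpret every atom as $\mathcal N$. In $\mathrm{LF}^{\beta\eta}_\Delta$, the object $\lambda^rx{:}s.(c\cdot\lambda y{:}p.y)\,x$ inhabits $s\to^rt$. Yet $s\le t$ fails in the two-element lattice with $s=1$, $t=0$ and all arrows equal to 1.

## 4 Algorithms and Future Work

The proofs give a type checker for each framework and a procedure that synthesises coercions. We have not implemented them.

Three questions remain. Theorem 5 does not cover quantified axioms other than family inclusions. We have no description of the inclusions of $\mathrm{LF}^{\beta\eta}_\Delta$ over safe but unguarded signatures. Finally, we do not know whether safety is necessary for all essences to normalize.

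## A Appendix

### A.1 Proof of Proposition 1

Let $\mathrm{App}$ be the set of terms whose η-normal form is an application. Interpret types in the chain $\emptyset\subset\mathrm{App}\subset\Lambda$. The atom $a$ denotes App, and ∩ is intersection. Every other type denotes Λ, except in the following cases, where it denotes ∅:

- $\sigma\cup\tau$, when both components are empty;
- $\sigma\to\tau$, when σ is nonempty and τ is empty;
- $\sigma\to^r\tau$, when σ is not contained in τ.

By induction on derivations, the essence of an object lies in its type whenever its free variables are replaced by members of their types. For ordinary application, the result type is nonempty and hence contains App. For pairs and relevant abstractions, use closure under η. The other cases are immediate. Since $a\cup a$ denotes Λ, the type $a\cup a\to^ra$ is empty. ∎

### A.2 Proof of Theorems 2 and 3(1)

Let $\mathrm{LF}^0_\Delta$ be $\mathrm{LF}^\eta_\Delta$ without side conditions. Essence commutes with substitution, so side conditions and both conversions are stable under substitution. The usual inductions [10] then give, in all three systems, weakening, substitution, conversion of declarations, and well-formedness of derived types. Well-formed expressions of $\mathrm{LF}^R_\Delta$ are $R$-coherent.

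**Confluence.** The rules are left-linear and non-overlapping, so reduction is confluent on raw expressions [13]. No rule applies at the root of a family. Hence convertible families have the same outer constructor and convertible components. For ≈ this holds by definition.

**Essences of reducts.** If $E$ is βη-coherent and $E\longrightarrow E'$, then $\lfloor E\rfloor=_{\beta\eta}\lfloor E'\rfloor$. For ordinary β this is a β-conversion. For the other rules it follows from the side condition of the abstraction, pair or co-pair being eliminated.

The side conditions of $E'$ are, up to βη, substitution instances of those of $E$. So $E'$ is βη-coherent. By confluence, $=_\Delta$ implies ≈ on well-formed expressions, which proves Theorem 2(4).

**Strong normalization.** We adapt the translation of [10]. Send atomic families, ω and $\mathsf{Type}$ to a base type. Send Π and $\to^r$ to →, ∩ to ×, and ∪ to +. Convertible families have the same image.

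Translate expressions into the simply typed λ-calculus with products and sums. The translation $|\cdot|$ is homomorphic on variables, constants, applications, pairs and projections. With $u,u',z,y$ fresh, put

$$
\begin{array}{ll}
|\lambda x{:}\sigma.\Delta|=(\lambda ux.|\Delta|)\,|\sigma| & |\lambda^r_\tau x{:}\sigma.\Delta|=(\lambda uu'x.|\Delta|)\,|\sigma|\,|\tau|\\
|in_i^\sigma\Delta|=(\lambda u.\,in_i|\Delta|)\,|\sigma| & |\Pi x{:}\sigma.E|=\kappa\,|\sigma|\,(\lambda x.|E|)
\end{array}
$$

$$
|[\Delta_1,\Delta_2]^\pi|=(\lambda uz.\ \mathbf{case}\ z\ \mathbf{of}\ in_1y\Rightarrow|\Delta_1|y\ ;\ in_2y\Rightarrow|\Delta_2|y)\,|\pi| .
$$

Every other former becomes κ applied to the translations of its components. The constant κ may take any simple type. Well-formed expressions have typable images, the translation commutes with substitution, and each step is simulated by at least one step. Strong normalization follows from that of the target.

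**Type inference.** Proceed by recursion on the subject. Check its annotations, infer types for its immediate subobjects, and apply the unique rule for its outer constructor. The shapes required by that rule can be read off without reduction. What remains is a side condition and some conversion tests between well-formed families.

By induction on derivations, every type of the subject is convertible to the inferred one, and the procedure rejects only untypable subjects. Families, kinds, contexts and signatures are treated in the same way. This proves unicity.

For $R=\eta$ every test is decidable: $=_\Delta$ by normalization and confluence, $=_\eta$ by η-normalization, and the cast condition by bounded search. This proves Theorem 3(1).

**Subject reduction.** In $\mathrm{LF}^0_\Delta$, root steps preserve types by inversion, injectivity of the type formers, and substitution. Inner steps do so by conversion. The same proof works in $\mathrm{LF}^{\beta\eta}_\Delta$, since reduction preserves essences and coherence.

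For $\mathrm{LF}^\eta_\Delta$, a reduct has the required type in $\mathrm{LF}^0_\Delta$. Inference in the two systems differs only by testing the side conditions of the input. It therefore succeeds on an η-coherent reduct. ∎

### A.3 Soundness, and proof of Theorem 3(2, 3)

Call an $R$-interpretation *adequate* if $M[N/x]\in[\![A]\!]$ always implies $(\lambda x.M)N\in[\![A]\!]$. Every βη-interpretation is adequate.

**Lemma 9 (Soundness).** *Take an adequate $R$-interpretation with $c\in[\![\sigma]\!]$ for all $c{:}\sigma\in\Sigma$. Let θ be a substitution with $x\theta\in[\![\lfloor\sigma\rfloor\theta]\!]$ for all $x{:}\sigma\in\Gamma$. If $\Gamma\vdash\Delta:\tau$ in $\mathrm{LF}^R_\Delta$, then $\lfloor\Delta\rfloor\theta\in[\![\lfloor\tau\rfloor\theta]\!]$.*

*Proof.* Every $[\![A]\!]$ is closed under $=_R$. We use induction on the derivation, suppressing θ.

- Abstraction uses adequacy. Application, projections and injections are immediate.
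- For a relevant abstraction, the body at $N\in[\![\sigma]\!]$ is $R$-equal to $N$. So $[\![\sigma]\!]\subseteq[\![\tau]\!]$, and the essence lies in $U$.
- For a relevant application, the type of the operator is nonempty, so the inclusion holds.
- Pairs use closure under $=_R$. So do co-pairs, together with $\lfloor in_iy\rfloor=y$.
- Conversion and casts relate families with the same interpretation.
- The types of $\mathsf{split}$, $\mathsf{top}$ and $\mathsf{fun}$ express valid inclusions of sets. ∎

The same proof works for Kripke βη-interpretations. There the sets grow along a preorder of worlds, and the clauses for Π and $\to^r$ quantify over all later worlds.

*Proof of Theorem 3(2).* Fix an interpretation witnessing safety. Call a family *tame* if it is ω-free and the domain of each Π in its essence is interpreted by a superset of $\mathcal N$. Tameness does not depend on indices.

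A tame type is contained in WN, by induction. For Π, apply the term to a fresh variable $x$ and use that $Mx\in\mathrm{WN}$ implies $M\in\mathrm{WN}$. By Lemma 9 with the identity substitution:

> (∗) If all types in Γ contain $\mathcal N$, every object of tame type in Γ has a normalizing essence.

Run the inference procedure. The types in its contexts are declared types, so they contain $\mathcal N$. All annotations and inferred types are tame. Thus side conditions on objects compare normalizing terms.

In each conversion test, at least one family is tame. Compare the two families first with indices ignored; if they agree, both are tame. Their indices are then typed in contexts extended by Π-domains, at instances of Π-domains from the kinds in Σ. So (∗) applies to the indices as well. Every test is therefore decided by computing βη-normal forms. ∎

*Proof of Theorem 3(3).* Interpret low constants by $\mathcal N$ and high ones by WN. By induction, plain ω-free types lie between these two sets, low ones equal $\mathcal N$, and high ones equal WN. Hence every guarded inclusion holds, and its interpretation contains $\mathcal N$. ∎

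### A.4 Proof of Theorem 5

Let $\mathcal F$ be the least set containing $\sigma^\circ$, $\tau^\circ$ and both sides of the closed axioms that is closed under subformulas and under the family axioms read from left to right. It is finite, of polynomial size.

A *sequent* $\Phi\Rightarrow\Psi$ is a pair of subsets of $\mathcal F$. It is derivable if $\Phi\cap\Psi\neq\emptyset$ or $\omega\in\Psi$, or by one of the following rules.

| Condition | Premises |
|---|---|
| $A\cap B\in\Phi$ | $\Phi,A,B\Rightarrow\Psi$ |
| $A\cup B\in\Psi$ | $\Phi\Rightarrow\Psi,A,B$ |
| $A\cup B\in\Phi$ | $\Phi,A\Rightarrow\Psi$ and $\Phi,B\Rightarrow\Psi$ |
| $A\cap B\in\Psi$ | $\Phi\Rightarrow\Psi,A$ and $\Phi\Rightarrow\Psi,B$ |
| $A\le B$ is a closed axiom | $\Phi\Rightarrow\Psi,A$ and $\Phi,B\Rightarrow\Psi$ |
| $A\le B$ is a family axiom and $A\in\Phi$ | $\Phi,B\Rightarrow\Psi$ |
| $A\to B\in\Psi$, and $A_i\to B_i$ $(i\in I)$ are the arrows in Φ | for each $J\subseteq I$, either $A\Rightarrow\{A_i\}_{i\notin J}$ or $\{B_i\}_{i\in J}\Rightarrow B$ |

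By induction, no sequent with empty right side is derivable. We show that both sides of Theorem 5 are equivalent to derivability of $\sigma^\circ\Rightarrow\tau^\circ$.

Write $\alpha\sqsubseteq\beta$ if $\alpha\to^r\beta$ is inhabited in the current context. Empty intersections are read as ω.

**Lemma 10 (Coercions).** *Let $\Phi\Rightarrow\Psi$ be derivable. Then $\bigcap\Phi\le\bigcup\Psi$ in $\Xi_\Sigma$. Suppose also that each $A\in\Phi\cup\Psi$ equals $(\varphi_A)^\circ_{\vec x}$, where the $\varphi_A$ are plain types in a valid context and $\vec x$ are distinct variables of that context. Then $\bigcap_{A\in\Phi}\varphi_A\sqsubseteq\bigcup_{B\in\Psi}\varphi_B$.*

*Proof.* The objects $\lambda^rx.x$ and $\lambda^rx.\,l\cdot(k\cdot x)$ make ⊑ a preorder. Projections and $\lambda^rx.\langle k\cdot x,l\cdot x\rangle$ make ∩ a meet. Injections and $\mathsf{split}$ with $\chi=\sigma_1\cup\sigma_2$ make ∪ a join. General $\mathsf{split}$ gives distributivity, and $\mathsf{top}$ makes ω greatest.

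By the Church–Rosser theorem, $\alpha\approx\beta$ gives $\alpha\sqsubseteq\beta$ through a cast. So the choice of the $\varphi_A$ is immaterial.

We use induction on the derivation of the sequent. All rules but the last follow from the distributive lattice laws and the constants of Σ. For a family axiom, apply its constant to the indices of $\varphi_A$.

For the arrow rule, let $\Pi y{:}\alpha.\beta$ and $\Pi y{:}\alpha_i.\beta_i$ represent $A\to B$ and $A_i\to B_i$. If $k:\delta\to^r\alpha$, write $\beta^\delta$ for $\beta[k\cdot y/y]$, and similarly for the $\beta_i$. This is a type under $y{:}\delta$, with the same essence as β. We need three facts.

1. If $k:\delta\to^r\alpha$, and $l:\beta^\delta\to^r\beta'$ under $y{:}\delta$, then $\Pi y{:}\alpha.\beta\sqsubseteq\Pi y{:}\delta.\beta'$. The witness is $\lambda^rf.\lambda y.\,l\cdot(f\,(k\cdot y))$.
2. $(\Pi y{:}\delta.\gamma)\cap(\Pi y{:}\delta.\gamma')\sqsubseteq\Pi y{:}\delta.\gamma\cap\gamma'$, by $\lambda^rf.\lambda y.\langle pr_1f\,y,\ pr_2f\,y\rangle$. Also $\omega\sqsubseteq\Pi y{:}\delta.\omega$, by $\mathsf{fun}$ and fact 1.
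3. If $\delta,\epsilon\sqsubseteq\alpha$, then $(\Pi y{:}\delta.\beta^\delta)\cap(\Pi y{:}\epsilon.\beta^\epsilon)\sqsubseteq\Pi y{:}\delta\cup\epsilon.\beta^{\delta\cup\epsilon}$. The witness is $\lambda^rf.[pr_1f,\ pr_2f]$, with a cast on each branch.

Call $J$ *good* if its premise is $\{B_i\}_{i\in J}\Rightarrow B$, and *bad* otherwise. The set $I$ is good, since right sides are nonempty. Put

$$
\alpha_J=\alpha\cap\bigcap_{i\in J}\alpha_i,\qquad\upsilon=\bigcup_{J\text{ good}}\alpha_J,\qquad\varphi=\bigcap_{i\in I}\Pi y{:}\alpha_i.\beta_i .
$$

The induction hypothesis for the bad sets gives $\alpha\sqsubseteq\alpha\cap\bigcap_{J\text{ bad}}\bigcup_{i\notin J}\alpha_i$. Distributing yields a union of types $\alpha_K$, where $K$ is contained in no bad set. Each such $K$ is good, so $\alpha\sqsubseteq\upsilon$.

For good $J$, apply the induction hypothesis under $y{:}\alpha_J$, with the list $y,\vec x$. It gives $\bigcap_{i\in J}\beta_i^{\alpha_J}\sqsubseteq\beta^{\alpha_J}$. Facts 1 and 2 then give $\varphi\sqsubseteq\Pi y{:}\alpha_J.\beta^{\alpha_J}$. Fact 3 gives $\varphi\sqsubseteq\Pi y{:}\upsilon.\beta^\upsilon$. Finally, fact 1 and a cast give $\varphi\sqsubseteq\Pi y{:}\alpha.\beta$.

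The same calculation proves the claim about $\Xi_\Sigma$, with (14), (11), (13) and (12) in place of the three facts. ∎

**Lemma 11 (Countermodel).** *Suppose $\sigma^\circ\Rightarrow\tau^\circ$ is not derivable, and that Σ is guarded if $R=\beta\eta$. Then there is an adequate $R$-interpretation which satisfies the hypotheses of Lemma 9 for the identity substitution and has $[\![\sigma]\!]\not\subseteq[\![\tau]\!]$. Moreover, $\sigma^\circ\not\le\tau^\circ$ in $\Xi_\Sigma$.*

*Proof.* Every underivable sequent extends to a maximal underivable one. In such a sequent, Φ and Ψ are disjoint and $\omega\notin\Psi$. For each applicable rule other than the arrow rule, some premise equals the sequent itself.

*Nodes.* We generate terms $t$, called nodes. Each carries a maximal underivable sequent $\Phi_t\Rightarrow\Psi_t$ and an infinite list $e_t$ of distinct variables outside Γ. The first node is a fresh variable. Its sequent extends $\sigma^\circ\Rightarrow\tau^\circ$, and its list is $v_0,v_1,\dots$.

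For each node $t$ and each $A\to B\in\Psi_t$, some $J$ makes both candidate premises of the arrow rule underivable. Take a fresh variable $z$, and let $t$ *create* two nodes:

- $z$, with a sequent extending $A\Rightarrow\{A_i\}_{i\notin J}$ and the list $e_t$;
- $t\,z$, with a sequent extending $\{B_i\}_{i\in J}\Rightarrow B$ and the list $z,e_t$.

Call a term *idle* if it is not $R$-equal to a node and, when $R=\beta\eta$, is neutral. By Church–Rosser, $MN$ is idle whenever $M$ is. For a node $t$, the term $tN$ is idle unless $N$ is $R$-equal to a variable created by $t$.

*The interpretation.* For a list $e$ of terms, let $[e]$ substitute its entries for $v_0,v_1,\dots$. Read types back by

$$
\langle a;\vec M\rangle[e]=a\,\vec M[e],\qquad(A\to B)[e]=\Pi y{:}A[e].\,B[y,e],
$$

and homomorphically otherwise. Put $U=\Lambda$. Let $[\![a\vec N]\!]$ consist of:

- all idle terms;
- the terms $R$-equal to a node $t$ with some $\langle a;\vec M\rangle\in\Phi_t$ such that $\vec M[e_t]=_{\beta\eta}\vec N$;
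- all non-neutral terms, if $R=\beta\eta$ and $a$ is high.

Idle terms belong to every plain type, by induction on the type. We claim that

$$
A\in\Phi_t\ \Longrightarrow\ t\in[\![A[e_t]]\!],\qquad\qquad A\in\Psi_t\ \Longrightarrow\ t\notin[\![A[e_t]]\!].
$$

The proof is by induction on $A$. For atoms, $[e_t]$ is an injective renaming, so it identifies no two atoms of $\mathcal F$. The cases ω, ∩ and ∪ follow from maximality. An arrow in $\Psi_t$ is refuted by the variable created for it.

Now let $A_i\to B_i\in\Phi_t$ and $N\in[\![A_i[e_t]]\!]$. If $tN$ is idle, we are done. Otherwise $N=_Rz$ for some $z$ created by $t$, with associated set $J$. By induction $A_i\notin\Psi_z$, so $i\in J$. Then $B_i\in\Phi_{tz}$, and $tz\in[\![B_i[z,e_t]]\!]$, as required.

In particular, the first node lies in $[\![\sigma]\!]$ and not in $[\![\tau]\!]$.

*The axioms hold.* Idle terms belong to every target. At a node, a closed axiom $A\le B$ has $A\in\Psi_t$ or $B\in\Phi_t$, and its read-back does not depend on the list. Also, $\Phi_t$ is closed under the family axioms.

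When $R=\beta\eta$, the non-neutral terms remain. They lie in no low type and in every high type, so guardedness applies.

Thus every inclusion of Σ denotes Λ. The other constants and the variables of Γ are idle, so they lie in their types.

*Adequacy for $R=\eta$.* Let $L$ be the set of terms whose η-normal form is $(\lambda x.P)\vec Q$, with $\vec Q$ possibly empty. Its members are idle, and $M\in L$ implies $MN\in L$.

Every nonempty $[\![A]\!]$ contains $L$, by induction on $A$. For $\Pi x{:}A.B$, note that nonemptiness implies nonemptiness of $[\![B[N/x]]\!]$ for every $N\in[\![A]\!]$.

Suppose $M[N/x]\in[\![A]\!]$. If the η-normal form of $M$ is $Px$ with $x$ not free in $P$, then $(\lambda x.M)N=_\eta M[N/x]$. Otherwise $(\lambda x.M)N\in L$. In both cases $(\lambda x.M)N\in[\![A]\!]$.

Finally, the relation "$[\![A[e]]\!]\subseteq[\![B[e]]\!]$ for every $e$" contains the axioms and is closed under the rules of Ξ. It does not relate $\sigma^\circ$ to $\tau^\circ$, so this inequality is not derivable. ∎

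If the sequent $\sigma^\circ\Rightarrow\tau^\circ$ is derivable, Lemma 10 gives both sides of Theorem 5. If it is not, Lemmas 9 and 11 refute both. ∎

### A.5 Proof of Corollary 6

There are $4^{|\mathcal F|}$ sequents, and each has exponentially many candidate premises. So the derivable ones can be computed as a least fixed point in exponential time. For safe data, the argument of A.3 shows that indices normalize, so atoms can be compared.

For hardness, we use that subsumption with general concept inclusions is EXPTIME-complete in the description logic $\mathcal{FL}_0$, whose constructors are ⊤, ⊓ and $\forall r.C$ [1]. Translate them as ω, ∩ and $r\to C$, with an atom for each role and concept name. Concept inclusions become closed axioms.

If the translated subsumption is underivable, Lemma 11 gives a countermodel on Λ, with $r$ read as $\{(M,MN)\mid N\in[\![r]\!]\}$.

Conversely, take an $\mathcal{FL}_0$ model, and adjoin the set $\mathit{Ro}$ of role names as points without successors. For subsets $X,Y$, let $X\to Y$ contain the points whose $r$-successors lie in $Y$ for every role $r\in X$. This validates Ξ. Interpret a role $r$ by $\{r\}$, and a concept name by its extension together with $\mathit{Ro}$. Then every concept denotes its extension together with $\mathit{Ro}$. Hence derivable inequalities are valid subsumptions. ∎

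### A.6 Proof of Theorem 7

Fix a deterministic Turing machine on a one-way tape with undecidable halting problem. Write configurations as infinite words $w\square\square\cdots$, with a left end marker and with the state attached to the scanned letter.

Simulate each move by three single-letter rewritings. First the destination cell receives a marked copy of the new state, recording the direction. Then the old head cell, seeing the mark, is overwritten. Finally the marked cell, seeing that the old head has gone, drops its mark.

We obtain a finite alphabet $\mathcal A$ and finitely many rules $(l,c,r,a)$, meaning that $c$ may become $a$ between $l$ and $r$. Call $w\in\mathcal A^*$ *halting* if $w\square\square\cdots$ rewrites to a word containing a halting state. This property is undecidable.

Add *test letters* $t_{l,r}$ to form an alphabet $\mathcal A'$. Let $K_0$ consist of the words over $\mathcal A$ containing a halting state. Let $K_1$ consist of the words $u\,l\,t_{l,r}\,r\,v$ with $u,v\in\mathcal A^*$. Choose a partial deterministic finite automaton for $K_0\cup K_1$, with initial state $q_0$, whose state determines the number of tests read.

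The atoms are the letters, the states, and one more atom $e$. The axioms Θ are

$$
q\le b\to q'\ \ (q\xrightarrow{b}q'),\qquad q\le e\ \ (q\text{ final}),\qquad\square\to e\le e,\qquad c\le a\cup t_{l,r}\ \ \text{for each rule }(l,c,r,a).
$$

For $w=b_1\cdots b_n$, write $w\to e$ for $b_1\to\cdots\to b_n\to e$. We show that $w\in\mathcal A^*$ is halting iff $q_0\le w\to e$.

*Halting words are derivable.* Let $D=\{w\mid q_0\le w\to e\}$. By (14), $D$ contains $K_0\cup K_1$, and $w\square\in D$ implies $w\in D$. By (11), (12) and (14), for each rule,

$$
u\,a\,v\in D\ \text{ and }\ u\,t_{l,r}\,v\in D\quad\Longrightarrow\quad u\,c\,v\in D.\tag{†}
$$

Pad a halting word with enough blanks to contain its run, and follow the run backwards from $K_0$. At each step the test word lies in $K_1$, so (†) applies.

*Derivable words are halting.* Consider the disjoint union of the letters $\mathcal A'$ and the words $\mathcal A'^*$. Call a subset *closed* if its words satisfy (†) and, for each rule, it contains the letter $c$ whenever it contains $a$ and $t_{l,r}$. Closed sets form a complete lattice. Define

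$$
X\to Y=\{\text{words }w\mid wb\in Y\text{ for every letter }b\in X\}.
$$

This set is closed when $Y$ is, and (11) and (14) are immediate. For (12), fix a word $w$ and a closed set $Z$. The letters $b$ with $wb\in Z$, together with all words, form a closed set. If it contains $X$ and $Y$, it contains their join. So we have a model of Ξ′.

Interpret a letter by its singleton, and a state by the set of words leading to it from $q_0$. The latter set is closed because its words all have the same number of tests. Interpret $e$ by

$$
E=\{w\in\mathcal A^*\mid w\text{ halting}\}\ \cup\ \{w\mid w\square\in K_1\}.
$$

To see that $E$ is closed, let $uav$ and $u\,t_{l,r}\,v$ be in $E$. The second membership shows that $u$ and $v$ contain no tests, that $u$ ends in $l$, and that $v\square$ begins with $r$. So $ucv\square\square\cdots$ rewrites to $uav\square\square\cdots$. Since $uav$ is halting, so is $ucv$.

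All axioms of Θ hold in this model, and the empty word lies in $q_0$. Hence $q_0\le w\to e$ implies $w\in E$. ∎

### A.7 Proof of Theorem 8

Let CDV be the ω-free intersection type assignment system with subtyping rules (11) and (14). It is strongly normalizing, has subject reduction for β and η, and has an undecidable inhabitation problem [22; 3, Part III]. Given a CDV type $C$ and fresh atoms $a,b$, consider

$$
\big((C\to(a\to^rb))\cap a\big)\to^rb .
$$

Suppose $C$ is inhabited. Its derivation becomes an object $\Delta:C$ of $\mathrm{LF}^\eta_\Delta$, with Theorem 5 supplying the subsumptions. Then $\lambda^rx.(pr_1x\ \Delta)\cdot pr_2x$ has the displayed type.

Suppose $C$ is not inhabited. We use a Kripke term model in the manner of Hindley [5], whose worlds are the CDV bases $B$ ordered by inclusion. Let $T_B(D)$ consist of the terms whose βη-normal form exists and has type $D$ in $B$. Interpret each atom $p$ of $C$ by $T_B(p)$, and put $U=\Lambda$.

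Then $[\![D]\!]_B=T_B(D)$ for each type $D$ over these atoms, by induction. Intersections use uniqueness of normal forms. For arrows, one inclusion follows from normalization and subject reduction. For the other, apply $M$ to a fresh variable $x$ in an extended basis. If $N$ is the normal form of $Mx$, then $M=_{\beta\eta}\lambda x.N$, and subject reduction applies again.

Put $[\![a]\!]_B=\Lambda$. Put $[\![b]\!]_B=\Lambda$ if $T_B(C)\neq\emptyset$, and $[\![b]\!]_B=\emptyset$ otherwise. At the empty basis, the source of the displayed implication denotes Λ and its target is empty. By Lemma 9 it has no inhabitant in $\mathrm{LF}^{\beta\eta}_\Delta$, and hence none in $\mathrm{LF}^\eta_\Delta$. ∎

### A.8 Proof of Theorem 4

For a type $t$, put $G[t]=((t\to t)\to t)\to t$ and $\mathbb M[t]=G[t]\to t\to t$. For a finite nonempty set $X$, let $X_T$ be the full type hierarchy over $X_o=X$. Joly [12] proved that no algorithm decides, given $X$ and $d\in X_{\mathbb M[o]}$, whether $d$ is the denotation of a closed simply typed term.

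The long normal closed terms of type $\mathbb M[o]$ are $\lambda gz.C[z]$, where $C$ is a *path*:

$$
C::=[\,]\ \mid\ f\,C\ \mid\ g(\lambda f.C).
$$

As in [18], take an atom $\xi_x$ for each $x\in X$, and put $\xi_h=\bigcap_{u\in X_S}(\xi_u\to\xi_{h(u)})$ for $h\in X_{S\to T}$. The signature $\Sigma_d$ has two more atoms $s,p$, and three constants of types

$$
\xi_d\cap\mathbb M[s]\ \to^r\ \big((G[s]\cap G[p])\to s\to p\big),\qquad p\to^r(s\to s),\qquad(s\to s)\to^rs .
$$

It suffices to show that typability over $\Sigma_d$ is undecidable if $d$ is definable, and that $\Sigma_d$ is safe otherwise.

**Suppose a closed term $M$ defines $d$.** By induction, a simply typed term with value $h$ under a valuation ρ is the essence of an object of type $\xi_h$, in the context giving each $y$ the type $\xi_{\rho(y)}$. Abstractions use strong tuples, and applications use projections. So $M$ is the essence of an object of type $\xi_d\cap\mathbb M[s]$.

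The term $F=\lambda k.k(\lambda y.y)$ is the essence of an object of type $G[s]\cap G[p]$. Induction along the path gives $MFx=_\beta x$. Hence $s\to^rp$ is inhabited in $\mathrm{LF}^{\beta\eta}_\Delta$, and $s\sqsubseteq s\to s\sqsubseteq s$.

As observed in [11], such inclusions make self-application typable. Inserting the two coercions at applications and abstractions turns any closed pure term into an object of type $s$ with that essence. A strong pair of two such objects is typable iff the terms are βη-equal, which is undecidable.

In the type assignment system with the three corresponding axioms, $\lambda x.MFxx$ has types $s\to s$ and $s$. Its self-application is typable and has no normal form.

**Suppose $d$ is not definable.** Interpret $s$ by WN, and $p$ by the set of all neutral terms in WN. The second and third inclusions then hold.

Take constants $\hat x,\hat u,\hat\gamma$ outside $\Sigma_d$, one for each $x\in X$, $u\in X_{o\to o}$ and $\gamma\in X_{G[o]}$. Interpret the atoms $\xi_x$ by the least βη-closed sets $D_x$ such that:

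- $\mathcal N\subseteq D_x$ and $\hat x\in D_x$;
- $\hat uN\in D_{u(x)}$ whenever $N\in D_x$;
- $\hat\gamma N\in D_{\gamma(h)}$ whenever $N\hat u\in D_{h(u)}$ for all $u$.

These sets consist of neutral terms in WN. The clauses give $\hat u\in[\![\xi_u]\!]$, and then $\hat\gamma\in[\![\xi_\gamma]\!]$.

For a valuation ρ of variables $g,z,f_1,\dots,f_n$, let $\hat\rho$ substitute the corresponding constants.

*Claim.* Suppose $N\hat\rho\in D_{\phi(\rho)}$ for every ρ. Then one of the following holds, for some path $C$:

- $N=_{\beta\eta}C[z]$, and $C[z]$ denotes φ;
- $N=_{\beta\eta}C[H\vec Q]$, where $H$ is a variable or constant other than $g$, $z$ and the $f$'s, including those bound by $C$.

Substituting constants for variables creates no redex. So $N$ has a βη-normal form $H\vec Q$. We use induction on its number of variable occurrences, counting $g$ twice. If $H$ is none of $g,z,f_i$, the second alternative holds. Otherwise $N\hat\rho\notin\mathcal N$, and we invert the clause for its head.

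- If $H=z$, there are no arguments and $\phi(\rho)=\rho(z)$.
- If $H=f_i$, there is one argument $N'$. For each ρ, we have $N'\hat\rho\in D_{\phi'(\rho)}$ for some $\phi'(\rho)$ with $\rho(f_i)(\phi'(\rho))=\phi(\rho)$. Apply the induction hypothesis to $N'$ and φ′.
- If $H=g$, there is one argument $N'$. For each ρ, some $h_\rho$ satisfies $\rho(g)(h_\rho)=\phi(\rho)$ and $N'\hat\rho\,\hat u\in D_{h_\rho(u)}$ for all $u$. Apply the induction hypothesis to $N'f_{n+1}$ and $(\rho,u)\mapsto h_\rho(u)$, with $f_{n+1}$ fresh. Conclude using $N=_{\beta\eta}g(\lambda f_{n+1}.N'f_{n+1})$.

This proves the claim.

Now let $M\in[\![\xi_d\cap\mathbb M[s]]\!]$, $F\in[\![G[s]\cap G[p]]\!]$ and $Z\in\mathrm{WN}$. We must show $MFZ\in[\![p]\!]$. It lies in WN by the types $\mathbb M[s]$ and $G[s]$, so it remains to show that it is neutral.

Apply the claim to $Mgz$, with $g,z$ fresh and $\phi(\rho)=d(\rho(g))(\rho(z))$. Since $d$ is not definable, $Mgz=_{\beta\eta}C[HQ_1\cdots Q_m]$ as in the second alternative. Let $\vec f$ be the variables bound by $C$, take fresh variables $w_1,\dots,w_m$, and put

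$$
P=C[H\,(w_1\vec f)\cdots(w_m\vec f)]\,[F/g].
$$

The term in the hole lies in $[\![p]\!]$ whenever the $f$'s are replaced by members of $[\![p\to p]\!]\subseteq\mathrm{WN}$. Since $F\in[\![G[p]]\!]$, induction outwards along $C$ gives $P\in[\![p]\!]$. So $P$ reduces to a term $H'\vec Y$ with a variable or constant head.

In every βη-reduct of $P$, each occurrence of $w_j$ lies inside an argument of $H$. Hence $H'$ is not a $w_j$. Substituting $\lambda\vec f.Q_j[F/g,Z/z]$ for each $w_j$ turns $P$ into a term βη-equal to $MFZ$, and leaves the head $H'$ in place. So $MFZ$ is neutral.

Thus all three inclusions hold, and $\Sigma_d$ is safe. By Theorem 5, every term typable in the corresponding type assignment system is the essence of an object of the same type. By (∗) it is normalizing. Together with the definable case, this also proves the last assertion of the theorem. ∎
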